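# Gabber rigidity without commutativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J$ be a henselian ideal of an associative ring, and suppose that $J$ satisfies a polynomial identity. We prove that the cyclotomic trace identifies its relative $K$-theory and relative topological cyclic homology, with arbitrary finite coefficients. We also prove Gabber rigidity for equivariant $K$-theory under tame finite groups and linearly reductive groups. No smoothness is assumed, and the coefficients need not be prime to the order of the group.

## 1. Introduction

Let $K$ be connective $K$-theory, $\mathbb K$ nonconnective $K$-theory, and $K^{\rm inv}$ the fibre of the cyclotomic trace $K\to TC$. Call a two-sided ideal $J$ of a ring $A$ **rigid** if
$$K^{\rm inv}(A)/n\longrightarrow K^{\rm inv}(A/J)/n$$
is an equivalence for every $n\ge1$. When $n$ is invertible in $A$, this says that $K(A)/n\simeq K(A/J)/n$.

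### Previous results

There are two general theorems.

* Nilpotent ideals are rigid, even integrally (Dundas–Goodwillie–McCarthy [DGM]).
* Henselian ideals of *commutative* rings are rigid (Clausen–Mathew–Morrow [CMM, Theorem A]). For invertible $n$ this is due to Gabber [Ga], following Suslin [Su] and Gillet–Thomason [GT].

Dundas [Du, §9.6] poses the problem: "Rigidity shouldn't depend on commutativity assumptions. State and prove the correct theorem."

The noncommutative results I know of for non-nilpotent ideals concern special rings.

* Finite algebras over the Witt vectors of a perfect field are treated by Hesselholt–Madsen [HM], building on Suslin–Yufryakov [SY]. See also [Tw] for orders over discrete valuation rings.
* Azumaya algebras over henselian local rings are treated by Hazrat–Hoobler [HH], for $n$ invertible and prime to the rank.
* Skew group rings $A\rtimes G$ of henselian pairs are treated by Naumann–Ravi [NR], for $|G|$ invertible and $n$ prime to $|G|$.

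Other equivariant rigidity theorems assume trivial actions [YØ, Kr], smooth schemes over a field with restrictions on the group [HRØ], or nilpotent ideals [ES].

### New results

**Definition.** A possibly nonunital ring $J$ is **henselian** if every system
$$y_i=P_i(a_1,\dots,a_r,y_1,\dots,y_s),\qquad 1\le i\le s,\tag{1}$$
with $a_1,\dots,a_r\in J$ has a solution $y\in J^s$. Here the $P_i$ are noncommutative polynomials over $\mathbb Z$ in which the monomials $1,y_1,\dots,y_s$ have coefficient zero.

For an ideal of a commutative ring this is the usual notion (see §2). If $A$ is $J$-adically complete, then $J$ is henselian, by iteration.

We say that $J$ is **PI** if it satisfies a multilinear identity over $\mathbb Z$ with some coefficient equal to $1$.

**Theorem A.** *Every henselian PI ideal of an associative ring is rigid. In particular, if a PI ring is $J$-adically complete, then $J$ is rigid.*

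Theorem A contains both general theorems above, with finite coefficients: take the identities $x_1\cdots x_N=0$ and $xy=yx$. Both are used in the proof.

The main step is the next theorem. An algebra is *finite* if it is finitely generated as a module, and *locally finite* if it is a filtered union of finite subalgebras.

**Theorem B.** *Let $(R,I)$ be a commutative henselian pair and $\Lambda$ a locally finite $R$-algebra. Let $J\subset\Lambda$ be an ideal each of whose elements has a power in $I\Lambda$. Then $J$ is rigid.*

For example, let $\Lambda$ be finite over a strictly henselian local ring of residue characteristic $p$. Then $K(\Lambda)\to TC(\Lambda)$ is a $p$-adic equivalence. Indeed, $\Lambda/\mathrm{rad}\,\Lambda$ is a product of matrix rings over separably closed fields, for which this holds by [CMM, Theorem C].

**Theorem C.**

1. *Let a finite group $G$ act on a commutative henselian pair $(A,\mathfrak a)$. Then $\mathfrak a\rtimes G$ is rigid in $A\rtimes G$. Hence $K^G(A)/n\simeq K^G(A/\mathfrak a)/n$ whenever $n|G|\in A^\times$.*
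2. *Let a linearly reductive group $G$ over a field $k$ act on a commutative $k$-algebra $A$. Let $\mathfrak a$ be a stable ideal such that $(A^G,\mathfrak a^G)$ is henselian. Then $K^{{\rm inv},G}(A)/n\simeq K^{{\rm inv},G}(A/\mathfrak a)/n$ for all $n\geq 1$.*

Here the equivariant invariants are those of the category of equivariant vector bundles. Part (1) removes both hypotheses on $|G|$ from [NR, Theorem 3]. For invertible $n|G|$, it identifies the stalks of $K^G/n$ in the equivariant Nisnevich topology of [HKØ]:
$$K^G(X^h_{Gx})/n\simeq K^G(G\cdot x)/n.$$
Part (2) is proved in §6 for a class of algebraic stacks.

Equivariant rigidity fails for wild actions. If $G=\mathbb Z/p$ acts trivially, then $K_0^G(\mathbb F_p)=\mathbb Z$, while $K_0^G(\mathbb Z_p)$ surjects onto $K_0^G(\mathbb Q_p)=\mathbb Z^2$.

Theorem A answers Dundas's problem for PI ideals. I do not know whether rigidity holds for all complete rings without a polynomial identity, such as $\mathbb Q\langle\!\langle x,y\rangle\!\rangle$.

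### Method

Our proof resembles the transfer argument of Heller–Krishna–Østvær [HKØ, §6]. They kill a class on a henselian $G$-scheme by a finite étale cover $\pi$ of the quotient, and descend the vanishing using $\pi_*\pi^*=\deg\pi$. This requires the degree to be invertible in the coefficients.

We also transfer along a finite cover, but in place of the degree we use the trace $f$ of a function on the cover. We show that the difference of two sections of a curve that are congruent modulo $f^2I$ is itself a transfer (§3). A separable extension always has an element of nonzero trace, so the degree no longer matters.

The use of curves goes back to [Su, GT, Ga]. Dimension shifting with free henselian rings, and rescaling their generators, come from [Ga, CMM].

## 2. Preliminaries

Fix $n$. Put $F(A)=K^{\rm inv}(A)/n$ and $F(A,J)=\mathrm{fib}(F(A)\to F(A/J))$. We use the following results.

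* **(K1)** $F$ inverts maps of connective ring spectra that are surjective on $\pi_0$ with nilpotent kernel [DGM].
* **(K2)** $F$ is Morita invariant. It commutes with finite products, and with filtered colimits of rings or additive categories. Also $\pi_iF(A)=0$ for $i<-2$ [CMM, Lemma 2.5 and Theorem 2.7].
* **(K3)** If a ring map takes an ideal $J\subset A$ bijectively onto an ideal $L\subset B$, then $\mathbb K^{\rm inv}(A,J)\simeq\mathbb K^{\rm inv}(B,L)$ [LT, Corollary 3.6]. Moreover $\mathbb K_i(A,J)\cong\mathbb K_i(B,L)$ for $i\le0$ [Ba, XII.8.3].
* **(K4)** $F(S,I)=0$ for commutative henselian pairs [CMM, Theorem A].

From now on, "henselian pair" means a commutative one. We use these standard facts [Ga; St, Tag 09XD].

* Henselian pairs are stable under integral base change, shrinking the ideal, and taking its radical.
* Idempotents lift modulo a henselian ideal, and points of étale schemes lift uniquely.
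* (Gabber's criterion.) A pair $(S,I)$ is henselian exactly when $1+I\subset S^\times$ and every polynomial $y(1+y)^m+g(y)$ with $g\in I[y]$ has a root in $I$. That root is unique.

Gabber's conditions are systems of the form (1). Conversely, Hensel lifting solves every system (1) in a henselian pair. So our definition extends the usual one.

Call a pair $(A,J)$ **small** if $A$ is an $S$-algebra for some henselian pair $(S,I)$, and $J\subset I\Lambda$ for some finite $S$-subalgebra $\Lambda\subset A$. Smallness passes to quotients and to smaller ideals.

**Lemma 2.1.** *Let $\varphi:(A,J)\to(B,L)$ be a map of small pairs. Suppose that $J\cap\ker\varphi$ is nilpotent and that $\varphi(J)\supset L^N$ for some $N\ge1$. Then $F(A,J)\simeq F(B,L)$.*

*Proof.* We first show that $K_0(A)\to K_0(A/J)$ is onto for a small pair. Let $e\in M_t(A)$ with $j=e^2-e\in M_t(J)$. By Cayley–Hamilton, $j$ satisfies a monic equation with lower coefficients in $I$. So the commutative ring $T=S[e]$ is finite over $S$, and $j\in\sqrt{IT}$. Thus $(T,jT)$ is henselian, and $e$ is congruent modulo $jT$ to an idempotent.

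It follows that $K(A,J)=\tau_{\ge0}\mathbb K(A,J)$. This gives a fibre sequence
$$K^{\rm inv}(A,J)\to\mathbb K^{\rm inv}(A,J)\to\tau_{<0}\mathbb K(A,J).$$
By (K3), the lemma holds when $J\to L$ is bijective.

In general, (K1) lets us divide $A$ by $J\cap\ker\varphi$. Then $J_1=J\cap\varphi^{-1}(L^N)$ maps bijectively onto $L^N$ and contains $J^N$. Using (K1) again,
$$F(A,J)\simeq F(A,J_1)\simeq F(B,L^N)\simeq F(B,L).\qquad\square$$

## 3. The difference of two nearby sections is a transfer

In this section $(S,I)$ is a noetherian henselian pair. Let $S'$ be a commutative $S$-algebra that is free of rank $d\ge1$, with a fixed basis. Choose $\theta\in S'$ and put $f=\mathrm{tr}_{S'/S}(\theta)$.

The norm of $1+\theta T$ is $1+fT+T^2\rho(T)$ with $\deg\rho\le d-2$. Hence
$$\mathrm{Nm}(1+\theta fu)=1+f^2\bigl(u+u^2\rho(fu)\bigr).\tag{2}$$

Let $C=\operatorname{Spec}B$ be étale over $\operatorname{Spec}S[x]$, with $B/xB=S$. For each $a\in I$ there is a unique section $s_a:\operatorname{Spec}S\to C$ with $x=a$. To *shrink* $C$ means to replace it by an affine open neighbourhood of $s_0$. Every such neighbourhood contains all the $s_a$, because $I$ lies in the Jacobson radical.

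For a morphism $V\to Y$, write $K_0(Y,V)=\pi_0\,\mathrm{fib}(\mathbb K(Y)\to\mathbb K(V))$. Write $\mathrm{Tr}$ for restriction of scalars from $S'$ to $S$.

**Proposition 3.1.** *Let $a\in f^2I$. After shrinking $C$, there exist*

* *an open immersion of $C$ into a flat projective $S$-scheme $\bar C$,*
* *an étale map $U\to\bar C$ of finite type that is an isomorphism over $\bar C\smallsetminus C$ and whose image misses $s_0$ and $s_a$,*
* *a class $\xi\in K_0(\bar C_{S'},U_{S'})$ whose base change to $S'/IS'$ is zero,*

*such that $[s_a]-[s_0]=\mathrm{Tr}\,\xi$ in $K_0(\bar C,U)$. Here $[s]$ is the class of $s_*\mathcal O$.*

*Proof.* Call a monic $q\in S[x]$ of degree $r\geq1$ *distinguished* if $q\equiv x^r \pmod I$. Then $S[x]/(q)$ is henselian along $(I,x)$. So there is a unique $S[x]$-algebra map
$$\lambda_q:B\to S[x]/(q).$$
It identifies $S[x]/(q)$ with a direct factor of $B/qB$. If $x$ divides $q$, we can shrink $C$ so that there is no other factor. Also $B/x^rB=S[x]/(x^r)$ for all $r$.

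**Step 1: compactification.** By Zariski's main theorem, $C$ is open in $\operatorname{Spec}B_0$ for a finite $S[x]$-algebra $B_0$. The section $s_0$ gives a decomposition $B_0/xB_0=S\times B_1$.

Choose module generators $t,e_1,\dots,e_k$ of $B_0$ such that $t$ maps to $(1,0)$ and each $e_j$ maps into $0\times B_1$. Multiplication by $t$ is represented by a matrix congruent to $\mathrm{diag}(1,0,\dots,0)$ modulo $x$. Its characteristic polynomial $\chi\in S[x,T]$ kills $t$ and is congruent to $T^k(T-1)$ modulo $x$.

The plane curve $Y=V(\chi)$ is étale over $S[x]$ along $(x,T)=(0,1)$. Since $B_0/(x,t-1)=S$, Nakayama's lemma shows that $\operatorname{Spec}B_0\to Y$ is a closed immersion over a neighbourhood of this section. After shrinking, $C\to Y$ is an étale immersion, hence an open immersion.

Let $\bar C\subset\mathbb P^2_S$ be defined by the homogenization of $\chi$. It is flat over $S$ because $\chi$ has a unit coefficient.

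**Step 2: a function with prescribed zeros.** The section $s_0$ is a Cartier divisor on $\bar C$. Taking principal parts gives an exact sequence
$$\Gamma(\bar C\smallsetminus s_0,\mathcal O)\to\bigoplus_{j\ge1}S\,x^{-j}\to H^1(\bar C,\mathcal O).$$
The last module is noetherian. So the image of the second map is generated by the images of $x^{-1},\dots,x^{-m}$ for some $m\ge1$. For each $j>m$, choose $\delta_j\in\Gamma(\bar C\smallsetminus s_0,\mathcal O)$ with principal part in $x^{-j}+\sum_{k=1}^m Sx^{-k}$.

Put $M=dm+1$, and write $a=f^2b$ with $b\in I$. For elements $c_1,\dots,c_m$ and $y_{m+1},\dots,y_M$ of $I$, define
$$c=\sum_k c_kx^{-k},\qquad h=x^m(1+\theta fc)\in S'[x],\qquad q=(x-a)\,\mathrm{Nm}(h),$$
$$g=\sum_j y_j\delta_j,\qquad \gamma=1+f^2g.$$
Then $q$ is distinguished of degree $M$, and $x^Mg\in B$.

*Claim. The $c_k$ and $y_j$ can be chosen so that $\lambda_q(x^M\gamma)=0$.*

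Put $\tilde c=c+c^2\rho(fc)$. By (2), we have $q=x^M+f^2Q$, where
$$Q=x^M\bigl(\tilde c-bx^{-1}-f^2b\,\tilde c\,x^{-1}\bigr)$$
is a polynomial in $x$ of degree less than $M$. Since $x^M\gamma=q+f^2(x^Mg-Q)$, it suffices to solve $\lambda_q(x^Mg-Q)=0$.

Regard $b,c_k,y_j$ temporarily as indeterminates. Let $(\tilde S,\mathfrak n)$ be the henselization of their polynomial ring over $S$ along the ideal they generate. The map $\lambda_q$ exists over $(\tilde S,\mathfrak n)$ and commutes with specialization. Write
$$\lambda_q(x^Mg-Q)=\sum_{k=1}^M\Psi_k\,x^{M-k},\qquad\Psi_k\in\mathfrak n.$$
Modulo $\mathfrak n$, the map $\lambda_q$ is reduction modulo $x^M$. Therefore, modulo $\mathfrak n^2$,
$$\Psi_k\equiv\begin{cases}y_k&\text{if }k>m,\\ -c_k+(\text{an $S$-linear form in $b$ and the }y_j)&\text{if }k\le m.\end{cases}$$

So $b,\Psi_1,\dots,\Psi_M$ is a basis of $\mathfrak n/\mathfrak n^2$. These functions are defined on an étale neighbourhood of the origin. They give a map to $\mathbb A^{M+1}_S$ that is étale along the origin. Since $(S,I)$ is henselian, the point $(b,0,\dots,0)$, for our given $b\in I$, lifts to a point congruent to the origin modulo $I$. This gives a map of pairs $(\tilde S,\mathfrak n)\to(S,I)$ that kills every $\Psi_k$. The claim follows.

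Fix such a solution. Let $\Pi$ be the product of the leading principal minors of the matrix of multiplication by $h$. These minors are distinguished, and the last one is $\mathrm{Nm}(h)$. Put $\Omega=x(x-a)\Pi$, and shrink $C$ so that $B/\Omega B=S[x]/(\Omega)$. Then $Z=V(\Omega)\subset C$ is finite over $S$, hence closed in $\bar C$.

Since $q$ divides $\Omega$, the claim gives $x^M\gamma=qw$ with $w\in B$. Reducing modulo $I$, where $x$ is still a nonzerodivisor, gives $w\in1+IB$. So $w$ is a unit on $Z$, and we may shrink $C$ to invert it. Then
$$\gamma=w\cdot\frac{x-a}{x}\cdot\mathrm{Nm}(h/x^m),\qquad w\in B^\times.\tag{3}$$

Let $W=\bar C\smallsetminus C$, with its reduced structure. The ring $\Gamma(W,\mathcal O)$ is finite over $S$, so it is henselian along $I$. In particular $\gamma|_W$ is a unit. By (3), $\gamma$ is a unit on all of $V=\bar C\smallsetminus Z$.

**Step 3: the function is a norm near $W$.** In $\mathbb A^1_V$, with coordinate $u$, consider the hypersurface
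$$u+u^2\rho(fu)=g.$$
Let $U_1$ be the open subset where the following are invertible: the $u$-derivative of the left side, the element $1+u\rho(fu)$, and the leading principal minors of $1+\theta fu$. Each of these is congruent to $1$ modulo $u$.

Then $U_1\to V$ is étale. On $U_1$ we have $u\in I\mathcal O$, and (2) gives
$$\gamma=\mathrm{Nm}(1+\theta fu).\tag{4}$$

Hensel's lemma provides a root $u\in I\,\Gamma(W,\mathcal O)$. This is a section of $U_1\times_VW\to W$, and its image is open and closed. Remove the rest of $U_1\times_VW$ from $U_1$, and call the result $U$. Then $U\to\bar C$ is an isomorphism over $W$.

**Step 4: the relation.** Let $X$ be an $S$-scheme. Suppose that the matrix of $z\in\Gamma(X_{S'},\mathcal O)$ has invertible leading principal minors. By Gaussian elimination, it is a product of elementary matrices and a diagonal matrix. So $\mathrm{Tr}[z]=[\mathrm{Nm}\,z]$ in $K_1(X)$.

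Apply the boundary map
$$\partial:K_1(C\smallsetminus Z)\to K_0(C,C\smallsetminus Z)\cong K_0(\bar C,V)$$
to (3). This gives
$$\partial[\gamma]=[s_a]-[s_0]+\mathrm{Tr}\,\partial[h/x^m].$$
The left side is also the boundary of $[\gamma]\in K_1(V)$. By (4), its image in $K_0(\bar C,U)$ is $\mathrm{Tr}\,\partial[1+\theta fu]$. Take
$$\xi=\partial[1+\theta fu]-\partial[h/x^m]\in K_0(\bar C_{S'},U_{S'}).$$
Both units become $1$ modulo $I$, so $\xi$ vanishes over $S'/IS'$. $\square$

Now let $R\to S$ be a map of commutative rings and $\Lambda$ any $R$-algebra. Write $\Lambda_T=\Lambda\otimes_RT$.

**Corollary 3.2.** *Suppose that $F(\Lambda_{S'},I\Lambda_{S'})=0$. Then for every $a\in f^2I$, the maps $s_a^*,s_0^*:\pi_*F(\Lambda_B)\to\pi_*F(\Lambda_S)$ are equal.*

*Proof.* Let $\mathcal M$ be the universal localizing invariant that preserves filtered colimits. It is symmetric monoidal, and $\mathrm{map}(\mathbf 1,\mathcal M(\mathcal A))=\mathbb K(\mathcal A)$ [BGT1, BGT2]. Topological Hochschild homology, valued in cyclotomic spectra, factors through $\mathcal M$. The induced map on mapping spectra out of $\mathbf 1$ is the cyclotomic trace [HN, §1.2]. Hence
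$$H_i(N)=\pi_i\Bigl(\mathrm{fib}\bigl(\tau_{\ge0}\,\mathrm{map}(\mathbf 1,N)\to TC(N)\bigr)/n\Bigr)$$
is an additive functor on the homotopy category of motives. We will not need it to be exact.

For an $S$-scheme $X$ and an $S$-linear stable category $\mathcal P$, put
$$\mathbb K(X;\mathcal P)=\mathbb K(\mathrm{Perf}X\otimes_S\mathcal P),\qquad E(X;\mathcal P)=\mathcal M(\mathrm{Perf}X\otimes_S\mathcal P\otimes_R\mathrm{Perf}\Lambda).$$
We omit $\mathcal P$ when it is $\mathrm{Perf}\,S$. By (K1),
$$H_iE(\operatorname{Spec}T)=\pi_iF(\Lambda\otimes^L_RT)=\pi_iF(\Lambda_T).$$

We may shrink $C$, so take $\bar C,U,\xi$ from Proposition 3.1. Put $U^\circ=U\times_{\bar C}C$. Perfect complexes supported on $W$ are the same on $\bar C$ and on $U$ [TT]. Tensor products preserve localization sequences. So both functors take the Nisnevich square $(\bar C,C,U,U^\circ)$ to a cartesian square.

The tensor product of complexes therefore gives a pairing, where pairs of schemes denote fibres:
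$$\begin{aligned}\mathbb K(\bar C,U;\mathcal P)\otimes E(C)&\simeq\mathbb K(C,U^\circ;\mathcal P)\otimes E(C)\to E(C,U^\circ;\mathcal P)\\&\simeq E(\bar C,U;\mathcal P)\to E(\bar C;\mathcal P)\to E(\operatorname{Spec}S;\mathcal P).\end{aligned}$$
The last map is pushforward, which exists because $\bar C$ is flat and projective. By the projection formula, $[s_a]$ acts as $s_a^*$ and $[s_0]$ acts as $s_0^*$.

The pairing is natural in $\mathcal P$. Apply this to restriction of scalars $\mathrm{Perf}\,S'\to\mathrm{Perf}\,S$. We find that $s_a^*-s_0^*$ factors as
$$E(C)\xrightarrow{\ \xi\ }E(\operatorname{Spec}S')\xrightarrow{\ \mathrm{Tr}\ }E(\operatorname{Spec}S).$$
By naturality for base change, the first map becomes zero in $E(\operatorname{Spec}S'/IS')$. By hypothesis $\pi_iF(\Lambda_{S'})\to\pi_iF(\Lambda_{S'/IS'})$ is injective. So $H_i(\xi)=0$, and $H_i(s_a^*)=H_i(s_0^*)$. $\square$

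## 4. Finite algebras

Let $\Lambda$ be a finite $R$-algebra. For a henselian pair $(S,I)$ of $R$-algebras, put
$$\Phi(\Lambda,I)=F(\Lambda_S,I\Lambda_S).$$

This depends only on the nonunital $R$-algebra $I$. Indeed, the surjection $\Lambda\otimes_RI\to I\Lambda_S$ has square-zero kernel, because multiplication on $\Lambda\otimes_RI$ factors through the action of $\Lambda_S$. So Lemma 2.1 applies to any map $(S,I)\to(S_1,I_1)$ that is bijective on ideals. In particular, we may take $S=R\ltimes I$.

Thus $\Phi(\Lambda,-)$ is a functor on commutative henselian nonunital $R$-algebras. It preserves filtered colimits and takes short exact sequences to fibre sequences. Its homotopy groups vanish below degree $-3$.

**Proposition 4.1.** *If $R$ is noetherian, then $\Phi(\Lambda,I)=0$ for all $\Lambda$ and $I$ as above.*

*Proof.* By noetherian induction, assume the proposition for every proper quotient of $R$. Then $\Phi(\Lambda,I)=0$ whenever $I$ is killed by a nonzero $r\in R$: take $S=(R/r)\ltimes I$. Applying this to $I/rI$ gives
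$$\Phi(\Lambda,rI)\xrightarrow{\ \sim\ }\Phi(\Lambda,I)\qquad(0\ne r\in R).\tag{5}$$
If $rr'=0$ with $r,r'\ne0$, then $r'$ kills $rI$ and we are done. So assume that $R$ is a domain, with fraction field $k$.

**Step 1.** *Let $\varphi:\Delta\to\Gamma$ be a map of finite $R$-algebras such that $\varphi_k$ is surjective with nilpotent kernel. Then $\Phi(\Delta,I)\simeq\Phi(\Gamma,I)$.*

Choose $r\ne0$ and $N\geq1$ with $r\Gamma\subset\varphi(\Delta)$ and $r(\ker\varphi)^N=0$. Let $\mathfrak k=\ker\varphi_S$. Since $r$ kills $\mathrm{Tor}_1^R(\operatorname{coker}\varphi,S)$, the ideal $r\mathfrak k$ lies in the image of $(\ker\varphi)\otimes_RS$. Hence $r^{N+1}\mathfrak k^N=0$, and so
$$(\mathfrak k\cap r\Delta_S)^{2N+1}=0.$$
Also $\varphi_S(rI\Delta_S)\supset(rI\Gamma_S)^2$. Lemma 2.1 gives $\Phi(\Delta,rI)\simeq\Phi(\Gamma,rI)$. Now apply (5).

**Step 2.** *There is a commutative finite free $R$-algebra $R'$ with an element $\theta$ of trace $f\neq0$, such that $\Phi(\Lambda_{R'},I)=0$ for all $I$.*

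Over a separable closure of $k$, the quotient of $\Lambda_k$ by its radical becomes a product of matrix algebras over fields, since separably closed fields have trivial Brauer group. So for some finite separable extension $k'/k$ there is a surjection with nilpotent kernel
$$\Lambda_{k'}\to\prod_jM_{r_j}(L_j),$$
where the $L_j$ are commutative finite $k'$-algebras.

Scale a primitive element of $k'$ so that its minimal polynomial has coefficients in $R$. It generates a finite free $R$-algebra $R'$ with $R'\otimes_Rk=k'$. By separability, some $\theta\in R'$ has nonzero trace.

Choose finite $R$-subalgebras $B_j\subset L_j$ that span $L_j$ over $k$, and put $\Gamma=\prod M_{r_j}(B_j)$. Let $\Delta\subset\Lambda_{R'}$ be the preimage of $\Gamma$. Step 1 applies to both $\Delta\to\Lambda_{R'}$ and $\Delta\to\Gamma$. Finally, $\Phi(\Gamma,I)=0$ by (K2) and (K4).

**Step 3.** *Let $(S,\mathfrak m)$ be the henselization of a polynomial ring $R[x_j]_j$ along $(x_j)_j$. The endomorphism $\mu:x_j\mapsto f^2x_j$ acts as zero on $\pi_*\Phi(\Lambda,\mathfrak m)$.*

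By (K2), we may assume that there are finitely many variables $x_1,\dots,x_r$. Then $S$ is noetherian. Each $a\in\mathfrak m^r$ determines an $R$-algebra map $e_a:S\to S$ with $x_j\mapsto a_j$.

Let $\alpha\in\pi_iF(\Lambda_S)$. It comes from $\pi_iF(\Lambda_D)$ for an étale $R[x_1,\dots,x_r]$-algebra $D$ with $D/(x_1,\dots,x_r)=R$.

Suppose that $a,a'\in(f^2\mathfrak m)^r$ differ only in the $j$th coordinate. Pull back $\operatorname{Spec}D$ along the map $\mathbb A^1_S\to\mathbb A^r_R$ given by
$$x\mapsto(a_1,\dots,a_j+x,\dots,a_r).$$
The map $e_a$ gives a section over $x=0$, which is open and closed in that fibre. Localize to remove the rest of the fibre. The result is a curve $C$ as in §3.

By uniqueness of Hensel lifts, the sections $s_0$ and $s_{a'_j-a_j}$ induce $e_a$ and $e_{a'}$ on $D$. By Step 2, Corollary 3.2 applies with $S'=S\otimes_RR'$. Hence $e_a(\alpha)=e_{a'}(\alpha)$.

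Changing one coordinate at a time gives $\mu(\alpha)=e_0(\alpha)$. The augmentation $S\to R$ is split, so $\pi_i\Phi(\Lambda,\mathfrak m)$ is the kernel of $\pi_iF(\Lambda_S)\to\pi_iF(\Lambda)$. The map $e_0$ kills this kernel, which proves Step 3.

**Step 4.** We show by induction on $i$ that $\pi_i\Phi(\Lambda,I)=0$ for all $I$. This holds for $i<-3$. If it holds for $i-1$, then $\pi_i\Phi(\Lambda,-)$ takes surjections to surjections.

Given $I$, take $\mathfrak m$ as in Step 3, with one variable $x_z$ for each $z\in I$. Define $\varepsilon:\mathfrak m\to I$ by $x_z\mapsto z$. The composite $\varepsilon\mu$ has image $f^2I$. So it induces
$$\pi_i\Phi(\Lambda,\mathfrak m)\twoheadrightarrow\pi_i\Phi(\Lambda,f^2I)\xrightarrow{\ \sim\ }\pi_i\Phi(\Lambda,I),$$
where the isomorphism is (5). This composite is zero by Step 3. Hence $\pi_i\Phi(\Lambda,I)=0$. $\square$

**Proof of Theorem B.** By choosing module generators and structure constants, write $\Lambda$ as a filtered union of subrings $\Lambda_\alpha$ finite over finitely generated subrings $R_\alpha\subset R$, with $R=\bigcup R_\alpha$. Then $\Lambda=\operatorname{colim}\Lambda_\alpha\otimes_{R_\alpha}R$. Proposition 4.1 and (K2) give
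$$F(\Lambda)\simeq F(\Lambda/I\Lambda).$$
Likewise $F(\Lambda/J)\simeq F(\Lambda/(I\Lambda+J))$.

The kernel of $\Lambda/I\Lambda\to\Lambda/(I\Lambda+J)$ is a nil ideal. The ring $\Lambda/I\Lambda$ is a filtered union of noetherian rings, in which nil ideals are nilpotent by Levitzki's theorem. So $F$ inverts this map too, by (K1) and (K2). Hence $F(\Lambda)\simeq F(\Lambda/J)$. $\square$

## 5. Proof of Theorem A

We use two classical results [MR, §§13.5–13.6; Ro, Chapter 1].

* **Posner's theorem.** Let a prime ring satisfy a multilinear identity of degree $N$ with a coefficient $1$. Its localization at the nonzero central elements is a central simple algebra of degree at most $N/2$.
* **Razmyslov's central polynomial.** For each $d$ there is a multilinear polynomial $g_d(x_1,\dots,x_{d^2};w)$ over $\mathbb Z$, alternating in the $x_i$. On every central simple algebra of degree $d$, its values are central and not all zero. Here $w$ is a tuple of further variables.

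Let $J\subset A$ be a henselian PI ideal. By (K2) and Zorn's lemma, there is an ideal $L\subset J$ of $A$ that is maximal subject to $F(A,L)=0$. The ring $J/L$ is again henselian and PI. Replacing $(A,J)$ by $(A/L,J/L)$, we may assume:

$(*)$ *No nonzero ideal $L\subset J$ of $A$ has $F(A,L)=0$.*

We suppose $J\ne0$ and derive a contradiction.

**Step 1: $J$ embeds in a product of central simple algebras.** If $0\ne x\in J$, then $xJx\ne0$. Otherwise $(AxA)^3=0$, contradicting $(*)$ and (K1).

So we can choose nonzero elements $x_0=x$ and $x_{i+1}\in x_iJx_i$. An ideal of $J^+=\mathbb Z\ltimes J$ that is maximal among those missing every $x_i$ is prime. Thus $J$ embeds in the product of the prime quotients of $J^+$ in which it is nonzero.

The ring $J^+$ is PI: substitute commutators into an identity of $J$. By Posner's theorem,
$$J\hookrightarrow\prod_\lambda Q_\lambda,$$
where the $Q_\lambda$ are central simple algebras of bounded degree. The image of $J$ spans each $Q_\lambda$ over its centre, because its span is a nonzero ideal.

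**Step 2: the centre $Z$ of $J$ is henselian and central in $A$.** Let $z\in Z$, $a\in A$ and $j\in J$. Then $zaj=ajz=azj$. So the element $[z,a]$ of $J$ satisfies $[z,a]J=0$, and it is zero by Step 1.

Take a system (1) with parameters in $Z$, and a solution $y\in J^s$. For $b\in J$, put $v=([y_1,b],\dots,[y_s,b])$. The Leibniz rule gives $v=T(v)$. Each component of $T(v)$ is an integer combination of terms $u\,v_k\,u'$, where $u,u'$ are words in the parameters and the $y_i$, not both empty.

For any $j\in J^s$, the equation $v'=j+T(v')$ is again a system of the form (1). So $1-T$ is surjective on $J^s$. It is therefore surjective on each $Q_\lambda^s$, and hence injective there by finite dimensionality. So $v=0$. Thus $y\in Z^s$, and $Z$ is henselian.

Put $R=\mathbb Z\ltimes Z$. Then $(R,Z)$ is a henselian pair and $A$ is an $R$-algebra.

**Step 3: a nonzero small ideal.** We use a device from the standard proof of the Artin–Procesi theorem. Let $d$ be the largest degree of a $Q_\lambda$, and put $r=d^2$. Since $g_d$ is alternating in $r$ variables, it vanishes on each $Q_\lambda$ of smaller degree. So all its values on $J$ lie in $Z$. By multilinearity, some value $g=g_d(x_1,\dots,x_r;w)$ on $J$ is nonzero.

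The expression
$$\sum_{i=0}^r(-1)^i\,g_d(x_0,\dots,\widehat{x_i},\dots,x_r;w)\,x_i$$
is alternating in $r+1$ variables, so it vanishes on every $Q_\lambda$. Letting $x_0$ range over $J$ gives
$$gJ\subset Zx_1+\dots+Zx_r.$$

It follows that $\Lambda=R\cdot1+\sum_iR\,gx_i$ is a finite $R$-subalgebra of $A$. The ideal $L=g^2J$ of $A$ lies in $Z\Lambda$. So $(\Lambda,L)$ and $(A,L)$ are small. Lemma 2.1 and Theorem B give
$$F(A,L)\simeq F(\Lambda,L)=0.$$
But $L$ contains $g^3$, which is a nonzero scalar in some $Q_\lambda$. This contradicts $(*)$. $\square$

## 6. Proof of Theorem C

**Part (1).** The pair $(A^G,\mathfrak a^G)$ is henselian, because the inverses and roots in Gabber's criterion are unique and hence invariant.

Each $x\in A$ is a root of $\prod_{\sigma\in G}(T-\sigma x)$. So $A$ is integral over $A^G$, and $A\rtimes G$ is a locally finite $A^G$-algebra. If $x\in\mathfrak a$, the same equation gives $x^{|G|}\in\mathfrak a^GA$.

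Every element of $\mathfrak a\rtimes G$ lies in $\mathfrak b\rtimes G$ for a finitely generated stable ideal $\mathfrak b\subset\mathfrak a$. It therefore has a power in $\mathfrak a^G(A\rtimes G)$, and Theorem B applies.

If $|G|$ is invertible, equivariant vector bundles are the same as finitely generated projective $A\rtimes G$-modules. This gives the statement about $K^G$. $\square$

**Part (2)** is the case $\mathcal X_0=BG$ and $\mathcal X=[\operatorname{Spec}A/G]$ of the next theorem.

**Theorem 6.1.** *Let $\mathcal X_0$ be a noetherian algebraic stack with affine diagonal. Assume that $\Gamma(\mathcal X_0,-)$ is exact on quasi-coherent sheaves, and that every coherent sheaf is a quotient of a vector bundle. Let $\mathcal X$ be affine over $\mathcal X_0$, and let $\mathcal Z\subset\mathcal X$ be a closed substack with ideal $\mathcal I$. If $(R,I)=(\Gamma(\mathcal X,\mathcal O),\Gamma(\mathcal X,\mathcal I))$ is henselian, then*
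$$F(\mathrm{Vect}\,\mathcal X)\simeq F(\mathrm{Vect}\,\mathcal Z).$$

*Proof.* We reduce to endomorphism rings, as in [ES]. Global sections are exact on $\mathcal X$ and $\mathcal Z$, so exact sequences of vector bundles split. Hence every vector bundle on either stack is a summand of one pulled back from $\mathcal X_0$.

The summands of powers of a bundle $V$ form the category of finitely generated projective $\mathrm{End}(V)$-modules. By (K2), it therefore suffices to show that $F$ inverts the surjection
$$\Lambda=\mathrm{End}(V)\to\mathrm{End}(V|_{\mathcal Z})$$
for each bundle $V$ on $\mathcal X$ pulled back from $\mathcal X_0$.

Write $\mathcal X$ as a cofiltered limit of stacks $\mathcal X_\alpha$ that are affine and of finite type over $\mathcal X_0$. By [Al, Theorem 4.16(x)], the sections of a coherent sheaf on $\mathcal X_\alpha$ form a finite $\Gamma(\mathcal X_\alpha,\mathcal O)$-module. Hence $\Lambda$ is locally finite over $R$.

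If $\phi\in\Lambda$ vanishes on $\mathcal Z$, the lower coefficients of its characteristic polynomial lie in $I$. (We work separately on the finitely many open and closed pieces where $V$ has constant rank.) By Cayley–Hamilton, a power of $\phi$ lies in $I\Lambda$. Theorem B completes the proof. $\square$
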